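\documentclass[10pt,a4paper,runningheads]{llncs}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newcommand{\Ls}{L_{\star}}
\newcommand{\Ms}{M_{\star}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\avv}{\curvearrowright}
\newcommand{\TE}{\textsc{TreeEval}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\dpt}{depth}

\begin{document}

\title{Complexity Characterization of Floyd Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Floyd languages (FL), or operator precedence languages, lie between the
visibly pushdown languages, which have circuits of logarithmic depth, and
the deterministic context-free ones. Their local parsability is the basis
of several parallel parsers, but their complexity has remained
undetermined. We prove that, up to projections, FL are exactly the
languages computed by polynomial-size formulas whose wires carry
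polynomially bounded integers and whose gates are nondecreasing. A
four-letter language is complete: the traces with two kinds of exceptions
in which every exception is caught. As a consequence, recognizing FL in
logarithmic space would put the Tree Evaluation problem in logarithmic
space. Under the Karchmer--Raz--Wigderson conjecture, FL need circuit depth
$\Omega(\log^2 n/\log\log n)$, whereas $O(\log^2 n)$ suffices for all
context-free languages. For monotone circuits that detect an uncaught
exception we prove an unconditional $\Omega(\log^2 n)$ bound.
\end{abstract}

\section{Introduction}

Floyd~\cite{Floyd} observed in 1963 that many artificial languages can be
parsed by consulting a table of precedence relations between pairs of
terminal symbols. The resulting Floyd languages (FL) have returned to
prominence for two reasons.

The first is that they share much of the theory of regular languages. They
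strictly include the visibly pushdown languages (VPL)~\cite{AM} and have
the same closure properties~\cite{CM12}. Lonati, Mandrioli and
Pradella~\cite{LMP,LMPP} characterized them by a monadic second-order
(MSO) logic with a predicate $x\avv y$ for the syntactic structure, and a
Myhill--Nerode theorem is available too~\cite{HKMS}.

The second is \emph{locality}: a substring can be parsed without knowing
the rest of the input. This property is put forward in~\cite{LMP} as the
advantage of FL over other deterministic languages, and it has led to
parallel parsers that split the input among several
processors~\cite{BCMP,CMP}.

How much locality gains in the worst case has not been settled. The
families on either side are well understood. VPL belong to
$\NC^1$~\cite{Dymond}, and some of them are complete for it~\cite{Buss}.
Deterministic context-free languages include complete problems for the
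class LogDCFL, and so do the simple precedence and the LL(1)
languages~\cite{Sudborough}. To our knowledge, the only bounds known for
FL are those inherited from these neighbors. The difficulty is the one
met in~\cite{LMP}: the structure of a visibly pushdown string is found by
counting, whereas $\avv$ is the outcome of a parsing algorithm.

In this paper we characterize the complexity of FL. The matching model is
the \emph{monotone formula}: a tree of nondecreasing gates on integers of
$O(\log n)$ bits, that is, a polynomially bounded formula version of
Pudl\'ak's monotone real circuits~\cite{Pudlak}. Every Floyd language has
monotone formulas of polynomial size. Conversely, every language with such
formulas is a projection of one fixed Floyd language $\Ls$ on four
letters. The automaton for $\Ls$ has a single state, so all the difficulty
lies in the precedence matrix.

The characterization ties FL to the Tree Evaluation problem~\cite{CMWBS},
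which Cook and Mertz solved in space $O(\log n\log\log n)$~\cite{CM24} and
which is not known to be in logarithmic space (see~\cite{HPR} for recent
work). Tree Evaluation is a projection of $\Ls$. Moreover, if the
Karchmer--Raz--Wigderson conjecture~\cite{KRW} holds, locality saves at
most a factor $\log\log n$ in circuit depth over arbitrary context-free
languages. For monotone circuits we separate the two kinds of structure
unconditionally. These are worst-case statements, and they do not conflict
with the speed-ups measured on ordinary documents.

Section~\ref{sec:prel} recalls FL and introduces $\Ls$.
Section~\ref{sec:main} defines monotone formulas and gives the two
constructions that prove the characterization. Section~\ref{sec:lower}
derives the lower bounds, and Section~\ref{sec:concl} lists what remains
open.

\section{Preliminaries}\label{sec:prel}

We write $[N]=\{0,\dots,N-1\}$, and $[l,r]$ for an interval of integers.
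Logarithms are binary. The symbol $\#$ delimits strings and is not in the
alphabet $\Sigma$. The next two definitions follow~\cite{LMP}.

\begin{definition}
An \emph{operator precedence matrix} (OPM) is a partial map $M$ from
$(\Sigma\cup\{\#\})^2$ to $\{\lessdot,\doteq,\gtrdot\}$. We write
$c\circ c'$ for $M(c,c')=\circ$. For $c\in\Sigma$, the entry $M(\#,c)$ can
only be $\lessdot$ and $M(c,\#)$ can only be $\gtrdot$.
\end{definition}

\begin{definition}
A \emph{Floyd automaton} (FA) consists of an OPM, a finite set $Q$ of
states, some of them initial and some final, and a map
$\delta:Q\times(\Sigma\cup Q)\to 2^Q$. It reads $w\#$ using a stack of
pairs (symbol, state), some of which are marked. The stack initially holds
$\#$ with an initial state. Let $(c,u)$ be the top entry and $c'$ the next
input symbol.
\begin{itemize}
\item If $c\lessdot c'$ (\emph{mark}) or $c\doteq c'$ (\emph{push}), the
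automaton reads $c'$ and stacks $(c',u')$ with $u'\in\delta(u,c')$. The new
entry is marked in the first case only.
\item If $c\gtrdot c'$ (\emph{flush}), it removes the topmost marked entry
and all entries above it. It then replaces the state $v$ of the new top
entry by some $u'\in\delta(u,v)$.
\item If $M(c,c')$ is undefined, it blocks.
\end{itemize}
It accepts if it reaches the last $\#$ with a stack holding only $\#$ and a
final state. The languages accepted by FA are the \emph{Floyd languages}.
\end{definition}

It is customary to require that $\doteq$ have no cycles. Our upper bound
does not need this, and our hard language satisfies it.

\begin{example}\label{ex:star}
Let $a$ and $b$ install handlers for two kinds of exceptions, and let
$\bar a$ and $\bar b$ raise them. An exception unwinds the stack up to and
including the nearest handler of its own kind. Figure~\ref{fig:star} gives
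the OPM $\Ms$ for this behavior. Let $\Ls$ be the language of the one-state
FA over $\Ms$ with all transitions enabled.

Equivalently, scan the input while keeping a \emph{pile}, a string over
$\{a,b\}$ that is initially empty. A letter $c\in\{a,b\}$ is appended to
the pile. A letter $\bar c$ deletes the last $c$ of the pile and everything
after it, and \emph{fails} if the pile contains no $c$. A string is in
$\Ls$ iff no letter fails. Thus $abba\bar a\bar b\bar a\in\Ls$ and
$ab\bar a\bar b\notin\Ls$.
\end{example}

\begin{figure}
\[
\begin{array}{c|ccccc}
 & \ a\ & \ b\ & \ \bar a\ & \ \bar b\ & \ \#\ \\ \hline
a      & \lessdot & \lessdot & \doteq  & \gtrdot & \gtrdot\\
b      & \lessdot & \lessdot & \gtrdot & \doteq  & \gtrdot\\
\bar a & \gtrdot  & \gtrdot  & \gtrdot & \gtrdot & \gtrdot\\
\bar b & \gtrdot  & \gtrdot  & \gtrdot & \gtrdot & \gtrdot\\
\#     & \lessdot & \lessdot &         &         &
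\end{array}
\]
\caption{The matrix $\Ms$ of Example~\ref{ex:star}.}\label{fig:star}
\end{figure}

We need locality in a precise form. Fix a string $w=w_1\dots w_n$ and an
OPM that is defined on all pairs of letters of $\Sigma$.

\begin{definition}
The \emph{run} on an interval $I\subseteq[1,n]$ uses a stack of positions,
initially empty, and treats each $j\in I$ in increasing order as follows.
\begin{enumerate}
\item While the stack is nonempty and its top $i$ satisfies
$w_i\gtrdot w_j$, pop $i$.
\item If the stack is now empty, call $j$ \emph{exposed}. Otherwise, if its
top $i$ satisfies $w_i\doteq w_j$, pop $i$.
\item Push $j$.
\end{enumerate}
$S(I)$ is the set of positions on the final stack, and $E(I)$ is the set of
exposed positions.
\end{definition}

Note that $\max I\in S(I)$ and $\min I\in E(I)$.

\begin{lemma}\label{lem:local}
Let $J\subseteq I$ be intervals.
\begin{enumerate}
\item[(a)] If $p\in S(I)\cap J$, then $S(I)$ and $S(J)$ agree on
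$J\cap[1,p]$.
\item[(b)] If $q\in E(I)\cap J$, then $E(I)$ and $E(J)$ agree on
$J\cap[q,n]$.
\item[(c)] If $\max J=\max I$, then $S(J)=S(I)\cap J$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $j\in J$, after $j$ is treated the stack of the run on $J$
is the top part of the stack of the run on $I$, namely the part that lies
in $J$. This gives~(c). In~(a), neither run ever pops $p$, so the entries
below $p$ do not change after $p$ is pushed. In~(b), $q$ is exposed in both
runs. Both stacks then hold only $q$, and the runs coincide on the rest
of~$J$. \qed
\end{proof}

We compare languages by a very restrictive kind of reduction.

\begin{definition}
$L\subseteq\Sigma^*$ is a \emph{projection} of $L'$ if for every $n\ge1$
there is a map $\pi_n$ from $\Sigma^n$ to strings of a fixed length
$n^{O(1)}$ such that each letter of $\pi_n(w)$ depends on at most one
letter of $w$, and $w\in L$ iff $\pi_n(w)\in L'$.
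\end{definition}

A family of projections, formulas or circuits is \emph{uniform} if its
$n$-th member can be printed in space $O(\log n)$. Boolean circuits have
fan-in two, and letters are coded by blocks of bits of fixed length. We use
Dymond's theorem~\cite{Dymond}: every VPL has uniform circuits of depth
$O(\log n)$.

\section{Complexity characterization of FL}\label{sec:main}

\subsection{Monotone formulas}

\begin{definition}
A \emph{monotone formula} $F$ over $\Sigma^n$ is a binary tree of any shape
in which every node $v$ has a \emph{range} $[N_v]$. A leaf $v$ carries a
position $i$ and a map $\varphi:\Sigma\to[N_v]$, and its value on $w$ is
$\varphi(w_i)$. An inner node $v$ with children $u,u'$ carries a
\emph{gate} $[N_u]\times[N_{u'}]\to[N_v]$ that is nondecreasing in each
argument, and applies it to the values of its children.

The \emph{size} $|F|$ is the number of leaves, and the \emph{range} of $F$
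is $\max_v N_v$. Gates are given by their tables. A language has
\emph{polynomial monotone formulas} if, for every $n\ge1$, its
characteristic function on $\Sigma^n$ is computed by a monotone formula of
size and range $n^{O(1)}$.
\end{definition}

We use the same letter for a formula and its value. The range of a node can
always be enlarged, by letting the gate above it truncate its argument.

A gate that is not monotone can be simulated by repeating an argument. The
device below is related to Rosenbloom's formulas for slice
functions~\cite{Rosenbloom}.

\begin{lemma}\label{lem:basic}
Let $F,G$ be monotone formulas whose roots have range $[N]$. The following
functions have monotone formulas of the stated size, in which no new node
has range above $N^2$.
\begin{enumerate}
\item[(a)] $\bar F=N-1-F$, and $f(F)$ for nondecreasing $f:[N]\to[N]$: size
$|F|$.
\item[(b)] $\gamma(F,G)$, for any $\gamma:[N]^2\to[N]$ that is
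nondecreasing in its first argument: size $|F|+2|G|$.
\item[(c)] $g(F)$, for any $g:[N]\to[N]$: size $2|F|+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\bar F$, reverse the order of the range of every node. For $f(F)$,
compose $f$ with the map at the root. For~(b), define
$f(x+Ny)=\gamma(x,y)+Ny$ on $[N^2]$, and let $h(u)$ be $u-N(N-1)$ truncated
to $[N]$. Both maps are nondecreasing, and
\begin{equation}\label{eq:rail}
\gamma(F,G)=h\bigl(\,f(F+N\cdot G)+N\cdot\bar G\,\bigr).
\end{equation}
Item~(c) is~(b) with a constant leaf as first argument. \qed
\end{proof}

\begin{example}
The sum of $n$ bits has a monotone formula of size $n$ and range $n+1$. By
Lemma~\ref{lem:basic}(c), every symmetric function of the bits, such as
parity, has one of size $2n+1$.
\end{example}

Our main result is the following.

\begin{theorem}\label{thm:main}
For a language $L$ the following are equivalent:
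\begin{enumerate}
\item[(i)] $L$ is a projection of a Floyd language;
\item[(ii)] $L$ is a projection of $\Ls$;
\item[(iii)] $L$ has polynomial monotone formulas.
\end{enumerate}
The same holds when projections and formulas are required to be uniform. In
particular, every Floyd language is a uniform projection of $\Ls$.
\end{theorem}

Clearly (ii) implies (i), and (iii) is preserved by projections. It
therefore suffices to prove Propositions~\ref{prop:hard}
and~\ref{prop:upper}, which occupy the next two subsections.

\subsection{From monotone formulas to Floyd automata}

A \emph{term} is an expression built from leaves, as above, by two
operations: addition, and application of a nondecreasing map whose table
covers all possible values of its argument.

\begin{lemma}\label{lem:term}
A monotone formula of size $T$ and range $N$ is equivalent to a term with
$O(T^2)$ nodes in which all numbers are below $2N^2$. The term can be
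computed from the formula in logarithmic space.
\end{lemma}

\begin{proof}
Give all nodes the range $[N]$. Write the formula as $\gamma(F,G)$ with
$|G|\le|F|$, exchanging the arguments if necessary. Apply~\eqref{eq:rail}
and continue recursively in $F$, $G$ and $\bar G$. By induction the number
of leaves is at most $|F|^2+2|G|^2\le T^2$. A path enters the smaller
argument at most $\log T$ times. To traverse the term, it is enough to
store the current node of the formula and one bit for each such entry.
\qed
\end{proof}

A number $v$ will be represented by $v$ pending exceptions of one kind. A
table is a row of handlers of both kinds, and it turns exceptions of one
kind into exceptions of the other. Say that two strings \emph{act alike}
if, from every pile, either both fail or both produce the same pile.

\begin{lemma}\label{lem:word}
For every term $\tau$ and each $c\in\{a,b\}$ there is a string $W_c(\tau)$
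that acts like $\bar c^{\,v}$, where $v$ is the value of $\tau$ on $w$.
Each of its letters depends on at most one letter of $w$. If $\tau$ has $T$
nodes and its numbers are below $N$, the string has a length $O(TN)$ that
does not depend on $w$.
\end{lemma}

\begin{proof}
We use induction on $\tau$. Let $c'$ be the element of $\{a,b\}$ other
than~$c$.

\smallskip\noindent\textbf{Base step.}
The string $c'\bar c$ acts like $\bar c$, and $c\bar c$ acts like the empty
string. For a leaf with value $\varphi(w_i)$, concatenate $N-1$ factors.
The $t$-th factor is $c'\bar c$ if $\varphi(w_i)\ge t$, and $c\bar c$
otherwise.

\smallskip\noindent\textbf{Induction step.}
Put $W_c(\tau+\tau')=W_c(\tau)W_c(\tau')$. For a nondecreasing $f$ defined
on $[0,B]$, let $e_t=f(t)-f(t-1)$ and put
\[
W_c(f(\tau))\;=\;
\underbrace{c\,(c'c^{e_B})\cdots(c'c^{e_2})(c'c^{e_1})}_{U}\;\;
W_{c'}(\tau)\;\;\bar c^{\,1+f(B)} .
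\]
First $U$ is appended to the pile. If $\tau$ has value $v$, then
$W_{c'}(\tau)$ deletes the last $v$ parenthesized factors of $U$. What
remains of $U$ begins with $c$ and contains $1+f(B)-f(v)$ letters $c$. As
many copies of $\bar c$ erase exactly this remainder. The other $f(v)$
copies act on the original pile. \qed
\end{proof}

\begin{proposition}\label{prop:hard}
A language with (uniform) polynomial monotone formulas is a (uniform)
projection of $\Ls$.
\end{proposition}

\begin{proof}
By Lemmata~\ref{lem:basic}(a) and~\ref{lem:term} there is a term $\tau$ of
polynomial size, with polynomially bounded numbers, that has value $0$
exactly on the strings of length $n$ in the language. The string
$W_a(\tau)$ is in $\Ls$ iff $\tau$ has value $0$. It is printed by one
traversal of $\tau$. \qed
\end{proof}

\subsection{From Floyd automata to monotone formulas}

The plan is to parse the two halves of an interval separately and then
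match the stack of the left half against the exposed positions of the right
half. Two obstacles arise, because the shape of a formula cannot depend on
the input.
\begin{itemize}
\item The stack of a half is a long list. Computing each of its bits by a
separate subformula leads to size $n^{\Theta(\log n)}$.
\item The list is described by one number for each subinterval, and each
number can be fetched from a subformula. But monotone gates cannot simply
forget a number while retaining another. Carrying along one number for each
level of the recursion leads to range $n^{\Theta(\log n)}$.
\end{itemize}
We overcome both by fetching each number in pieces, and carrying only the
digits that the current piece needs.

Until Proposition~\ref{prop:upper}, the OPM is defined on all pairs of
letters and $n=|w|$ is a power of two. A \emph{block} is $[1,n]$ or a half
of a block. A block $J$ with $|J|\ge2$ has a left half $J^-$ and a right
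half $J^+$. Its \emph{cuts} are
\begin{align*}
p(J)&=\max\bigl((S(J)\cap J^-)\cup\{\min J-1\}\bigr),\\
q(J)&=\min\bigl((E(J)\cap J^+)\cup\{\max J+1\}\bigr).
\end{align*}

A \emph{cell} of a block $I$ is a pair $(i,j)\in I^-\times I^+$. An
ordering of the cells is \emph{admissible} if $(i,j)$ comes no later than
$(i',j')$ whenever $i\ge i'$ and $j\le j'$. A \emph{sweep} of $I$ assigns
to each cell a nondecreasing map $\phi_{i,j}:[2n+2]\to[2n+2]$ that depends
on $w$ only through
\[
w_i,\qquad w_j,\qquad\text{whether } i\in S(I^-),\qquad
\text{whether } j\in E(I^+).
\]
To perform a sweep is to apply each of its maps once to a number, in an
admissible order.

\begin{lemma}\label{lem:walk}
Each of $p(I)$ and $q(I)$ is obtained from a constant by a sweep, a fixed
nondecreasing map, and a second sweep. The result does not depend on the
admissible orders used.
\end{lemma}

\begin{proof}
Let $I^-=[l,g]$ and $I^+=[g+1,r]$. Consider the walk that starts at
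$(g,g+1)$ and moves from a cell $(i,j)$ as follows.
\begin{itemize}
\item If $i\notin S(I^-)$, it moves to $(i-1,j)$.
\item Otherwise, if $j\notin E(I^+)$, it moves to $(i,j+1)$.
\item Otherwise it moves to $(i-1,j)$, $(i-1,j+1)$ or $(i,j+1)$, according
as $w_i\gtrdot w_j$, $w_i\doteq w_j$ or $w_i\lessdot w_j$.
\end{itemize}
The walk stops at the first pair $(i^*,j^*)$ that is not a cell, so
$i^*=l-1$ or $j^*=r+1$.

In the run on $I$, the positions of $I^+$ lie above those of $I^-$ and
behave as in the run on $I^+$. Hence the positions of $I^+$ that reach the
lower part of the stack are those of $E(I^+)$. The walk follows their
comparisons with that part. When it is at $(i,j)$, the lower part is
$S(I^-)\cap[l,i]$, and the elements of $E(I^+)$ below $j$ have been treated
without being exposed in $I$. Therefore
\begin{equation}\label{eq:cuts}
S(I)\cap I^-=S(I^-)\cap[l,i^*],\qquad
E(I)\cap I^+=E(I^+)\cap[j^*,r].
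\end{equation}

The first sweep stores only the sum of the two coordinates, starting from
$x=2g+1$. Let $\eta\in\{-1,0,1\}$ be the change of this sum under the move
prescribed at $(i,j)$. The map $\phi_{i,j}$ sends $i+j$ to $i+j+\eta$ and
fixes all other numbers, so it is nondecreasing.

We claim that $x$ always equals the sum of the first pair $P=(i',j')$ of
the walk that is not an already processed cell. Suppose that $(i,j)$ is
processed next. If $P=(i,j)$, then $x$ becomes the sum of the next pair of
the walk, which is unprocessed by admissibility. Otherwise we must show
that $i'+j'\ne i+j$. Assume equality.
\begin{itemize}
\item If $i'>i$, then $j'<j$. So $P$ is a cell that precedes $(i,j)$ and
has been processed, a contradiction.
\item If $i'<i$, then $j'>j$. The predecessor $(i'',j'')$ of $P$ on the
walk has been processed, and $i''\le i$, $j''\ge j$. So $(i,j)$ has been
processed too, a contradiction.
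\end{itemize}
Thus the sweep ends with $x=i^*+j^*$.

Now $i^*=\max(l-1,x-r-1)$ is a nondecreasing function of $x$. A second
sweep, started from $i^*$, sends $i$ to $i-1$ at each cell $(i,r)$ with
$i\notin S(I^-)$ and changes nothing else. These cells are met by
decreasing $i$, so the result is $p(I)$ by~\eqref{eq:cuts}. Symmetrically,
$j^*=\min(r+1,x-l+1)$, and sending $j$ to $j+1$ at each cell $(l,j)$ with
$j\notin E(I^+)$ gives $q(I)$. \qed
\end{proof}

To perform a sweep by a formula, we first solve its one-dimensional
version: listing $I^-$ while knowing which positions are in $S(I^-)$. Let
$|I|=2^s$ with $s\ge1$. A block inside $I$ has \emph{depth} $d$ if its size
is $2^{s-d}$. Put $D=\lceil\sqrt s\,\rceil$. For $0\le d<s$ we partition
$[d+1,s-1]$ into a family $\mathcal R_d$ of nonempty intervals.
\begin{itemize}
\item If $d<D$, the parts are the \emph{near} interval of the depths up to
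$D$ and the \emph{far} interval of the depths above $D$. An empty part is
omitted.
\item If $d\ge D$, the parts are singletons.
\end{itemize}

\begin{definition}
The \emph{scan tree} of $I$ is the following ordered tree, which does not
depend on $w$. Each node at depth $d\ge1$ carries a pair $(J,R)$, where $J$
is a block of depth $d$ and $R$ is either $*$ or an interval of depths. The
\emph{fresh children over} a block $J$ of depth $d$ are $(J^-,*)$ followed
by the $(J^-,R)$ with $R\in\mathcal R_d$, deepest $R$ first.
\begin{itemize}
\item The root has the fresh children over $I$.
\item A node $(J,R)$ with $R\neq*$ at depth $d$ has, in this order: the
child $(J^+,R)$ if $d<\max R$; the fresh children over $J$ if $d\in R$; the
child $(J^-,R)$ if $d<\max R$.
\item A node $(J,*)$ with $|J|\ge2$ has the children $(J^+,*)$ and
$(J^-,*)$.
\end{itemize}
\end{definition}

All leaves have depth $s$ and the form $(\{i\},*)$. The input $w$ assigns a
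\emph{label} to each node other than the root. A child that is not fresh
inherits the label of its parent. The fresh children over $J$ are labeled
from a \emph{pivot} $p$, as follows.
\begin{itemize}
\item The node $(J^-,*)$ gets the label $p$.
\item A node $(J^-,R)$ gets the block of depth $\max R+1$ that contains $p$
if $p\in J^-$, and $\bot$ otherwise.
\end{itemize}
At the root the pivot is $\max I^-$. At a node $(J,R)$ whose label is a
block $B\subseteq J^+$, the pivot is $p(J)$. At all other nodes there is no
pivot, and the fresh children get $\bot$. A leaf $(\{i\},*)$ is
\emph{active} if its label is a number $p\le i$.

\begin{lemma}\label{lem:scan}
\begin{enumerate}
\item[(a)] The active leaves, in the order of the tree, list the positions
of $I^-$ once each in decreasing order. At an active leaf $(\{i\},*)$ with
label $p$, we have $i\in S(I^-)$ iff $i=p$.
\item[(b)] There are at most $12^d$ nodes at depth $d$.
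\item[(c)] Along any path, the product of the numbers of possible labels of
the fresh nodes is $2^{O(s)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Define the \emph{cover} of a node. It is empty if the label is $\bot$.
For $(J,*)$ with label $p$ it is $J\cap[p,n]$. For $(J,R)$ with label $B$
it is the union of the halves $K^-$, over all blocks $K\subseteq J$ that
have depth in $R$ and satisfy $B\subseteq K^+$.

If the fresh children over $J$ have a pivot $p$, their covers partition
$J^-$ in decreasing order. Indeed, the first child covers the positions
$i\ge p$. For $i<p$ there is exactly one block $K\subseteq J^-$ with
$i\in K^-$ and $p\in K^+$, and deeper blocks $K$ account for larger $i$.

It follows that the covers of the children of any node partition its cover
in decreasing order. For $(J,*)$ this is clear. For $(J,R)$ with label $B$,
the blocks $K\subseteq J^+$ go to the child $(J^+,R)$, the block $K=J$ goes
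to the fresh children, and the blocks $K\subseteq J^-$ go to $(J^-,R)$. The
last two kinds do not occur together, since they need $B\subseteq J^+$ and
$B\subseteq J^-$ respectively. This proves the first assertion.

Next we show, by induction on the depth, that at every node $(J,R)$ with a
pivot the sets $S(I^-)$ and $S(J)$ agree on $J^-$. The label of this node
was created at an ancestor from a pivot $p$, and $p\in J^+$. If the
ancestor is the root, then $p\in S(I^-)$ and Lemma~\ref{lem:local}(a)
applies. Otherwise the ancestor carries a block $J_0$ with
$J\subseteq J_0^-$, and $p=p(J_0)\in S(J_0)$. By
Lemma~\ref{lem:local}(a), $S(J)$ agrees with $S(J_0)$ on $J^-$. By
induction, $S(J_0)$ agrees there with $S(I^-)$.

Finally, consider an active leaf $(\{i\},*)$ with label $p$. If the label
comes from the root, then $i=p=\max I^-\in S(I^-)$. Otherwise $p=p(J)$ for
an ancestor as above, with $i\in J^-$ and $i\ge p(J)$. By the definition of
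$p(J)$, we have $i\in S(J)$ iff $i=p(J)$.

\smallskip
(b) Each edge is of one of six types: it leads to one of the two inheriting
children, or to a fresh child whose second component is $*$, near, far or a
singleton. After a fresh child with singleton $\{e\}$, the next fresh edge
of the path leaves depth $e$. So a path is determined by its sequence of
types, except possibly for the value $e$ of its last fresh edge. That
exception needs $d>D$, and then there are at most
$s\le D^2\le2^{D+1}\le2^d$ choices for $e$.

\smallskip
(c) The label of a fresh child $(J^-,R)$ of a node at depth $d$ is $\bot$
or a block of depth $\max R+1$ inside $J^-$. It takes at most
$\max R-d+1$ bits. A path contains at most $D$ near edges, each costing at
most $D+1$ bits. It contains at most one far edge and one fresh $*$ edge,
each costing at most $s+1$ bits. A singleton edge from depth $d$ with value
$e$ costs $e-d+1\le2(e-d)$ bits. The next fresh edge leaves depth $e$, so
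these costs add up to at most $2s$. The total is $O(D^2+s)=O(s)$ bits.
\qed
\end{proof}

\begin{lemma}\label{lem:cuts}
The cuts of every block have uniform monotone formulas of size and range
$n^{O(1)}$.
\end{lemma}

\begin{proof}
We construct the formulas by induction on $s$, where $|I|=2^s$. Let $T(s)$
bound their size. By Lemma~\ref{lem:walk} it suffices to perform a sweep of
$I$ on the value $x$ of a given formula.

Take the scan tree of $I$ and its mirror image, obtained by exchanging left
with right, $S$ with $E$, and $p$ with $q$. Lemma~\ref{lem:local}(b) is the
mirror image of Lemma~\ref{lem:local}(a). So the mirror tree lists $I^+$ in
increasing order and reveals membership in $E(I^+)$.

Form the \emph{product tree}. Its nodes are pairs of nodes of equal depth,
and the children of a pair are all the pairs of children, in lexicographic
order. The pairs of active leaves list every cell once. Their order is
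admissible: if $(i,j)\neq(i',j')$, $i\ge i'$ and $j\le j'$, then where the
two paths part, the child leading to $(i,j)$ is no later than the other
child in either coordinate.

We traverse the product tree depth first with one register. At a node of
depth $d$ the register holds a tuple $(\lambda_1,\dots,\lambda_d,x)$, where
$\lambda_t$ lists the labels of the fresh components of the $t$-th node of
the current path. We order the possible tuples lexicographically and
identify each with its rank. By Lemma~\ref{lem:scan}(c) there are
$2^{O(s)}(2n+2)$ of them. Write $\lambda=(\lambda_1,\dots,\lambda_d)$. The
traversal has three kinds of steps.

\smallskip\noindent\textbf{(down)}
Let the current node carry the blocks $J$ and $J'$. The new labels $\mu$ of
the child being entered are a function of $\lambda$, $p(J)$ and $q(J')$; at
the root they are constants. Send $(\lambda,x)$ to $(\lambda,\mu,x)$.

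\smallskip\noindent\textbf{(up)}
On returning from that child, compute $\mu$ again in the same way. Send
$(\lambda,\mu',x)$ to $(\lambda,x)$ if $\mu'=\mu$, to $(\lambda,0)$ if
$\mu'<\mu$, and to $(\lambda,2n+1)$ if $\mu'>\mu$. Only the first case
occurs in the actual computation.

\smallskip\noindent\textbf{(leaf)}
At a leaf with positions $i$ and $j$, the tuple $\lambda$ tells whether
both components are active and, if so, whether $i\in S(I^-)$ and
$j\in E(I^+)$. If both are active, send $(\lambda,x)$ to
$(\lambda,\phi_{i,j}(x))$, using $w_i$ and $w_j$. Otherwise do nothing.

\smallskip
Each step depends on the register and on a \emph{side value}, which is
$(p(J),q(J'))$, or $(w_i,w_j)$, or a constant. For a fixed side value, the
step keeps $\lambda$ and applies a nondecreasing map to the rest of the
tuple. So it is nondecreasing in the register, and
Lemma~\ref{lem:basic}(b) implements it with a single occurrence of the
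formula for the register. The side value is coded as one number by a
monotone gate. A step between depths $d\ge1$ and $d+1$ thus adds at most
$4T(s-d)$ to the size, and any other step adds $O(1)$. The ranges of the
new nodes are $n^{O(1)}$, with an exponent that does not grow along the
induction.

By Lemma~\ref{lem:scan}(b) the product tree has at most $144^d$ nodes at
depth $d$. Hence, for a constant $C$,
\[
T(s)\le C\Bigl(144^s+\sum_{d=1}^{s-1}144^d\,T(s-d)\Bigr).
\]
By induction $T(s)\le A^s$ for any sufficiently large constant $A$.

For uniformity, note that the encoding in the proof of
Lemma~\ref{lem:scan}(b) names a node of depth $d$ by $O(d)$ bits. The next
step of the traversal and its table are computable in space $O(\log n)$.
Print the formula recursively, in postfix notation. On descending into a
block of depth $d$, store only the name of the current edge and $O(1)$
bits that identify the sweep, the step and the occurrence of the
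subformula. This takes $O(d)$ bits, while the size of the block drops by
the factor $2^d$. So the recursion stack holds $O(\log n)$ bits in all.
\qed
\end{proof}

\begin{proposition}\label{prop:upper}
Every Floyd language has uniform polynomial monotone formulas.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be a FA with matrix $M$, and let $w$ have any length $n$.
For the purpose of defining runs, fill the undefined entries between
letters with $\lessdot$.

We first compute the bits $\sigma_{k,t}$ that tell whether
$k\in S([1,t])$, for $1\le k\le t\le n$. By Lemma~\ref{lem:local}(c) this
is equivalent to $k\in S([k,t])$. Add a letter $\top$ with
$c\lessdot\top$ and $\top\lessdot c$ for all letters $c$, including $\top$.
Pad $w_k\dots w_t$ with $\top$ on both sides to a length $O(n)$ that is a
power of two, so that $w_k$ ends the left half. Let $I$ be the whole padded
string. The padding on the right pops nothing, and that on the left is
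irrelevant by Lemma~\ref{lem:local}(c). So $\sigma_{k,t}=1$ iff
$p(I)=\max I^-$. By Lemmata~\ref{lem:cuts} and~\ref{lem:basic}(a),
$\sigma_{k,t}$ and its negation have polynomial monotone formulas.

Divide the stack of $\mathcal A$ above $\#$ into segments, each beginning
at a marked entry. A mark move opens a segment, a push move changes the
last letter of the top segment, and a flush removes that segment. Hence, as
long as $\mathcal A$ has not blocked, after it reads $w_t$ the segments end
at the positions in $S([1,t])$. Put $w_0=w_{n+1}=\#$. Then $\mathcal A$
compares $w_k$ with $w_t$ exactly when $k\in S([1,t-1])\cup\{0\}$ and
$w_{k'}\gtrdot w_t$ for all $k'>k$ in $S([1,t-1])$.

Form a string $z$ with one letter for each pair $0\le k<t\le n+1$ other
than $(0,n+1)$, ordered by increasing $t$ and then by decreasing $k$. If
the pair is not compared, the letter is \emph{skip}. Otherwise it is
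\emph{mark}~$w_t$, \emph{push}~$w_t$, \emph{flush} or \emph{error},
according to $M(w_k,w_t)$. Each letter of $z$ is a uniform polynomial-size
Boolean formula in the $\sigma_{k,t}$ and the letters of $w$.

A fixed visibly pushdown automaton simulates $\mathcal A$ on $z$, with
marks as calls, flushes as returns and the other letters as internal
symbols. It keeps the state of the top entry. At a mark it saves the state
being covered, which is the second argument of the matching flush. It
rejects on \emph{error}. By Dymond's theorem, acceptance is a uniform
polynomial-size Boolean formula in $z$, and hence in the $\sigma_{k,t}$ and
the letters of $w$. Move the negations to the leaves and substitute the
formulas found above. Since $\wedge$ and $\vee$ are monotone gates, the
result is a monotone formula. \qed
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
In terms of the logic of~\cite{LMP}, the whole cost of evaluating a
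sentence lies in the predicate $\avv$. The pairs $(k,t)$ compared in the
last proof are those with $t=k+1$ or $k\avv t$, and once they are known,
logarithmic depth suffices. Conversely, if the cells $(\#,\bar a)$ and
$(\#,\bar b)$ of $\Ms$ are filled with $\lessdot$, then $\Ls$ is defined by
\[
\neg\exists y\,\bigl((\bar a(y)\vee\bar b(y))\wedge(y=1\vee 0\avv y)\bigr).
\]
\end{remark}

\section{Lower bounds for FL}\label{sec:lower}

\subsection{Tree Evaluation and circuit depth}

An instance of $\TE_{h,k}$~\cite{CMWBS}, with $k=2^\kappa$, is a complete
binary tree of height $h$ with a value in $[k]$ at each leaf and an
arbitrary table $[k]^2\to[k]$ at each inner node, all written in binary.
The question is whether the root has a nonzero value.

\begin{theorem}\label{thm:te}
$\TE_{h,k}$ is a projection of $\Ls$ of length $(2^hk)^{O(1)}$, computable
in space $O(h+\log k)$.
\end{theorem}

\begin{proof}
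The value of a leaf is a weighted sum of $\kappa$ input bits. Suppose that
$F_1$ and $F_2$ compute the values of the children of a node with table
$g$. Regard $Z=kF_1+F_2$ as an address in the table, and start from $X=kZ$.
For each address $t$ and each $\beta<\kappa$, let $y$ be the input bit of
weight $2^\beta$ in $g(t)$, and apply the gate
\[
(X,y)\mapsto
\begin{cases}
\min(X+2^\beta y,\;kt+k-1)&\text{if }\lfloor X/k\rfloor=t,\\
X&\text{otherwise.}
\end{cases}
\]
It is nondecreasing in both arguments. In the end $X=kZ+g(Z)$. Adding
$k\bar Z=k(k^2-1-Z)$ and subtracting $k(k^2-1)$ leaves $g(Z)$. The size at
height $h$ is at most four times that at height $h-1$, plus $k^2\kappa$. So
we get size $O(4^hk^2\kappa)$ and range $O(k^3)$, with $O(1)$ bits of
recursion stack per level. Now apply the construction of
Proposition~\ref{prop:hard}. \qed
\end{proof}

Let \emph{Monotone Tree Evaluation} be the problem of deciding whether a
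given monotone formula with constant leaves, of any shape, has a nonzero
value. Without monotonicity this is the uniform membership problem for
deterministic bottom-up tree automata, which is in LogDCFL~\cite{Lohrey}.
Lemmata~\ref{lem:basic}, \ref{lem:term} and~\ref{lem:word},
Proposition~\ref{prop:upper} and Theorem~\ref{thm:te} give the following.

\begin{corollary}
$\Ls$ and Monotone Tree Evaluation are equivalent under logarithmic-space
reductions. All FL can be recognized in logarithmic space iff Monotone Tree
Evaluation can, and in that case so can $\TE$. If all FL are in $\NC^1$,
then so is $\TE$.
\end{corollary}

For Boolean functions $f$ and $g$, let $f\diamond g$ be $f$ applied to
copies of $g$ on disjoint variables. Karchmer, Raz and
Wigderson~\cite{KRW} conjectured that circuit depth is essentially additive
under $\diamond$. We need only the following weak form.
\begin{quote}
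(KRW) There is $\varepsilon>0$ such that, for all large $k$ and every
nonconstant $g$, some $f:\{0,1\}^k\to\{0,1\}$ satisfies
$\dpt(f\diamond g)\ge\dpt(g)+\varepsilon k$.
\end{quote}

\begin{corollary}
If (KRW) holds, circuits for $\Ls$ need depth
$\Omega(\log^2n/\log\log n)$.
\end{corollary}

\begin{proof}
Let $h=\lfloor k/\log k\rfloor$. Iterating (KRW) gives a composition of $h$
functions of arity $k$ that needs depth $\varepsilon kh$. At each node of
the composition, sum the $k$ arguments with weights $1,2,\dots,2^{k-1}$ and
apply Lemma~\ref{lem:basic}(c). This yields a monotone formula of size at
most $(3k)^h=2^{O(k)}$ and range $2^{2k}$. So the composition is a
projection of $\Ls$ of length at most $2^{Ck}$, for a constant $C$.
Appending letters $a$ does not affect membership in $\Ls$. Thus for every
large $n$ we may take $k=\lfloor(\log n)/C\rfloor$. \qed
\end{proof}

Every context-free language has circuits of depth
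$O(\log^2n)$~\cite{Ruzzo}, so this bound is tight up to the factor
$\log\log n$.

\subsection{An unconditional bound for monotone circuits}

A \emph{pattern} is a string over $\{a,b,\bar a,\bar b\}$ in which some
occurrences of $\bar a$ and $\bar b$ are optional. Its \emph{escape
function} has one Boolean variable for each optional letter, which says
whether the letter is kept. Its value is $1$ iff the resulting string is
not in $\Ls$.

Escape functions are monotone. An extra exception replaces the pile by a
subsequence of it; further letters preserve the subsequence relation; and
a letter that fails on a pile also fails on its subsequences.

With only $a$ and $\bar a$, the structure is visibly pushdown. The escape
function then says that some prefix has more exceptions than handlers, and
sorting networks~\cite{AKS} give it $\{\wedge,\vee\}$-circuits of depth
$O(\log n)$. A second kind of exception changes this.

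\begin{theorem}\label{thm:mono}
There are patterns of length $n$ whose escape functions need
$\{\wedge,\vee\}$-formulas of size $n^{\Omega(\log n)}$, and hence
$\{\wedge,\vee\}$-circuits of depth $\Omega(\log^2n)$.
\end{theorem}

We embed an ordered variant of the fork game of Grigni and
Sipser~\cite{GS} and apply Razborov's rank method~\cite{Razborov}. The
passage from pebbling to a matrix is due to Pitassi and Robere~\cite{PR}
and to de~Rezende et al.~\cite{dR}, whose lifting theorem covers this game.
The special case is short, so we prove it directly.

We use one known fact~\cite{CDG}. Fix a pebble at position $m+1$, with
$1,\dots,m$ initially empty, and allow a pebble to be put on or taken off
$t$ whenever $t+1$ has one. If at most $d$ positions of $[1,m]$ are pebbled
at any time, no pebble gets farther than $2^d-1$ from $m+1$.

\begin{proof}
Let $m=2^d$, $N=m^2$ and $N'=N+2$. Take variables $y_{t,i,k}$ for
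$0\le t\le m$ and $i,k\in[N']$. Define
\[
v_0=0,\qquad
v_{t+1}=\max\bigl(\{0\}\cup\{k: y_{t,i,k}=1\text{ for some }i\le v_t\}\bigr),
\]
and let $\Phi(y)=1$ iff $v_{m+1}>0$.

\smallskip\noindent\textbf{The pattern.}
Starting from $x=v_t$, go through the pairs $(i,k)$ by decreasing $i$. For
each pair, and for $u=i,\dots,N'+k-1$ in turn, execute
\[
\text{if } x=u \text{ and } y_{t,i,k}=1, \text{ then } x\leftarrow u+1 .
\]
These instructions raise $x$ to $\max(x,N'+k)$ if $x\ge i$ and
$y_{t,i,k}=1$, and do nothing otherwise. So $x$ keeps the value $v_t$ until
a pair with $i\le v_t$ and $y_{t,i,k}=1$ is met, and all later pairs also
have $i\le v_t$. At the end, $\max(0,x-N')=v_{t+1}$.

Each instruction has the form $x\leftarrow f(2x+y_{t,i,k})$ with $f$
nondecreasing. Hence $v_{m+1}$ is a term whose size and numbers are
$m^{O(1)}$ and whose leaves are variables and the constant $0$. Apply the
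construction of Lemma~\ref{lem:word}, rendering each variable leaf by one
optional exception and the constant by the empty string. We obtain a
pattern of length $m^{O(1)}$. Its escape function becomes $\Phi$ when each
optional letter is given the variable of its leaf. It remains to prove that
an $\{\wedge,\vee\}$-formula for $\Phi$ has size $T\ge m^d$.

\smallskip\noindent\textbf{Rectangles.}
Let $\alpha\in[1,N+1]^m$ and $\beta\in[0,N]^m$, and put
$\alpha_0=\beta_0=\beta_{m+1}=0$ and $\alpha_{m+1}=1$. Define two
assignments:
\[
y^\alpha_{t,i,k}=1 \iff (i,k)=(\alpha_t,\alpha_{t+1}),\qquad
y^\beta_{t,i,k}=0 \iff i\le\beta_t \text{ and } k>\beta_{t+1}.
\]
By induction, $v_t=\alpha_t$ under $y^\alpha$ and $v_t\le\beta_t$ under
$y^\beta$. Thus $\Phi(y^\alpha)=1$ and $\Phi(y^\beta)=0$.

A formula with $T$ leaves partitions the pairs $(\alpha,\beta)$ into at
most $T$ rectangles, on each of which some fixed variable is $1$ in
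$y^\alpha$ and $0$ in $y^\beta$~\cite{Razborov}. Let $z_t=1$ if
$\alpha_t\le\beta_t$, and $z_t=0$ otherwise. Then each rectangle has an
index $t\in[0,m]$ with $z_t=1$ and $z_{t+1}=0$ throughout. Note that always
$z_0=1$ and $z_{m+1}=0$.

\smallskip\noindent\textbf{Ranks.}
A real multilinear polynomial $P=\sum_V c_V\prod_{t\in V}z_t$ in
$z_1,\dots,z_m$ defines a matrix $A_P$ with rows $\alpha$ and columns
$\beta$. We claim that
\begin{equation}\label{eq:rank}
\rk A_P=\sum_{V:\,c_V\ne0}N^{|V|}.
\end{equation}
In one coordinate, the matrix of $z_t$ has a zero row $N+1$ and a zero
column $0$, and the rest is an invertible triangular $N\times N$ matrix
$G$. Subtract row $N+1$ from the other rows, and column $0$ from the other
columns. This leaves the matrix of $z_t$ unchanged, and turns the all-ones
matrix into one with a single $1$, in position $(N+1,0)$. Doing the same in
every coordinate makes $A_P$ block diagonal with blocks
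$c_VG^{\otimes|V|}$, which proves~\eqref{eq:rank}.

Let $\mathcal U$ be the family of subsets of $[1,m]$ that can be reached in
the pebble game with at most $d$ pebbles, and take
\[
P=\sum_{U\in\mathcal U}(-1)^{|U|}\prod_{t\in[1,m]\setminus U}z_t .
\]
Since $\emptyset\in\mathcal U$, we have $\rk A_P\ge N^m$. Let $P_t$ result
from $P$ by setting $z_t=1$ and $z_{t+1}=0$. No $U\in\mathcal U$ contains
$1$, so $P_0=0$. For $t\ge1$, only the sets $U$ with
$t+1\in U\cup\{m+1\}$ survive. For such a $U$ with $t\notin U$, the sets
$U$ and $U\cup\{t\}$ give the same monomial with opposite signs. If the
larger set is in $\mathcal U$, so is the smaller one. The converse holds
when $|U|<d$. So only sets with $|U|=d$ contribute, and $P_t$ has at most
$m^d$ monomials, each of degree at most $m-d$.

On a rectangle with index $t$, the matrices $A_P$ and $A_{P_t}$ coincide.
By~\eqref{eq:rank} and the subadditivity of rank,
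\[
N^m\le\rk A_P\le T\cdot m^dN^{m-d}.
\]
Hence $T\ge(N/m)^d=m^{\log m}$. \qed
\end{proof}

\section{Conclusions and future work}\label{sec:concl}

Locality has an exact meaning for complexity: it lets parsing be organized
as the bottom-up evaluation of a fixed tree of order-preserving operations
on positions. It gives nothing more, since two kinds of exceptions can
evaluate every such tree. So FL share the logical theory of VPL, but their
parsing is at least as hard as Tree Evaluation.

We have not decided whether FL are in logarithmic space or in $\NC^1$. The
results above show that either inclusion would settle an open question on
Tree Evaluation. Nor do we know whether $\Ls$ is hard for logarithmic space
under projections, or whether the algorithm of Cook and Mertz extends to
monotone formulas of arbitrary shape. By Theorem~\ref{thm:main}, such an
extension would apply to all FL at once.

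The authors of~\cite{LMP} also propose to identify, from the shape of the
OPM, the languages whose structure is explicit in the input. The matrix
$\Ms$ consists only of opening and closing brackets, and it is already
complete. It would be useful to characterize the matrices for which $\avv$
has circuits of logarithmic depth.

\end{document}
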